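\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\title{Equilibrium measures on the interval by inducing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\omu{{\overline{\mu}}}
\newcommand\HD{\mathrm{HD}}
\newcommand\Supp{\mathrm{Supp}}
\newcommand\cU{\mathcal{U}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cF{\mathcal{F}}
\newcommand\R{\mathbb{R}}

\newtheorem{thm}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of Dobbs' characterisation of the invariant measures of a piecewise monotone cusp map which are absolutely continuous with respect to a conformal measure.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of Dobbs \cite{D:Pesin}, restated as Theorem~\ref{thm:main} below. It concerns interval maps which may have discontinuities, flat critical points and unbounded derivative. A conformal measure gives an upper bound for the free energy of an invariant measure with positive Lyapunov exponent. The theorem says that the bound is attained exactly by the absolutely continuous measures, and that these come from induced Markov maps. Results of this type go back to Ledrappier \cite{Led} and are a standard route to uniqueness of equilibrium measures.

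The proof in \cite{D:Pesin}, the only one we know in this generality, follows Ledrappier's scheme and imports most of its steps from \cite{D:Cusp, D:Rat}. It uses an unstable manifold theorem (obtained through a Hofbauer tower in the weak case), the existence of nice intervals, a volume lemma, and a measurable partition into unstable pieces together with its entropy formula and conditional measures. The induced map comes last and needs a version of the Folklore Lemma.

We build the induced map first, whether or not the measure is absolutely continuous. Its base is just an interval of monotonicity of an iterate, so no nice interval has to be found. Its branches are selected by two inequalities which survive composition, and this makes it a factor of a first return map of the natural extension. A single sequence of relative entropies then gives the inequality, the case of equality and the bounds on the density. No tower, measurable partition or conditional measure appears, and we quote only textbook results.

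Several ingredients are borrowed. Pulling back intervals in the natural extension with summable distortion comes from \cite{Led, D:Cusp}. That positive entropy stops the domains of inverse branches from being cut infinitely often is due to Hofbauer \cite{Hof}, see also \cite{Kel, Buz}; our Borel--Cantelli argument is a short variant of this entropy argument. Induced maps are realised as first return maps of extensions in \cite{Bru, D:Cusp, D:Rat} and are applied to equilibrium measures in \cite{BT, PS}. Our regular words are a form of Alves' hyperbolic times \cite{Alv}. The closest construction is that of Pinheiro \cite{Pin1, Pin2}, who lifts expanding measures of non-flat maps using nested sets and who isolated the role of stability under composition. Relative entropy is a classical tool for Gibbs states, see \cite{CK}. The dimension formula, which we reprove, is in \cite{HR, D:Cusp}.

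We now recall the setting of \cite{D:Pesin}. All sets and measures are Borel.

\begin{dfn}
Let $I_1,\dots,I_p$ be disjoint open intervals contained in a compact interval $I$. A map $f:\bigcup_j I_j\to I$ is a \emph{weak piecewise monotone cusp map} if each $f_j:=f|_{I_j}$ is a $C^1$ diffeomorphism onto its image and there are $C,\epsilon>0$ such that, for $x,x'$ in the same $I_j$,
\begin{align*}
|Df(x)-Df(x')|&\le C|x-x'|^\epsilon &&\text{if } |Df(x)|,|Df(x')|\le 2,\\
|1/Df(x)-1/Df(x')|&\le C|x-x'|^\epsilon &&\text{if } |Df(x)|,|Df(x')|\ge 1/2.
\end{align*}
It is a \emph{piecewise monotone cusp map} if also $Df$ tends to $0$ or $\pm\infty$ at both ends of every $I_j$.
\end{dfn}

Fix a H\"older function $\phi:I\to\R$ and $t\in\R$, and put
$$
\ell:=\log|Df|,\qquad \psi:=\phi+t\ell .
$$

\begin{dfn}
A measure $m$, possibly infinite, is \emph{$(\phi,t)$-conformal} if $m(f(B))=\int_B e^{\psi}\,dm$ whenever $f$ is defined and injective on $B$.
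\end{dfn}

An invariant probability measure $\mu$ has entropy $h_\mu$, Lyapunov exponent $\chi_\mu=\int\ell\,d\mu$ and free energy $h_\mu-\int\psi\,d\mu$. The \emph{pressure} $P(-\psi,f)$ is the supremum of the free energies, and an \emph{equilibrium state} is a measure attaining it. We write $\HD(\mu)$ for the infimum of the Hausdorff dimensions of sets of full measure.

\begin{dfn}\label{dfn:G}
Let $U_i$ be countably many disjoint subintervals of an open interval $U$, and let $G=f^{n_i}$ on $U_i$. We call $G$ an \emph{expanding induced map} if
\begin{itemize}
\item each $G:U_i\to U$ is a diffeomorphism, with $|DG|>2$ and with distortion bounded independently of $i$;
\item for some $C_0,\delta>0$, all $i$ and all $j\le n_i$, $|Df^j|>C_0e^{\delta j}$ on $f^{n_i-j}(U_i)$.
\end{itemize}
It is an \emph{expanding induced Markov map for $(f,m)$} if moreover $m(U)>0$ and $m(U\setminus\bigcup_iU_i)=0$. It then has \emph{integrable return time} if $\sum_i n_i\,m(U_i)<\infty$, and it \emph{generates} $\mu$ if $\mu$ is proportional to $\sum_i\sum_{j<n_i}f^j_*(\nu|_{U_i})$ for a $G$-invariant probability measure $\nu\ll m$.
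\end{dfn}

\begin{thm}[{\cite[Theorem 6]{D:Pesin}}]\label{thm:main}
Let $m$ be $(\phi,t)$-conformal for a weak piecewise monotone cusp map $f$, and let $\mu$ be an ergodic invariant probability measure with $0<\chi_\mu<\infty$. Assume that
\begin{itemize}
\item $h_\mu>0$, or $f$ is a piecewise monotone cusp map;
\item $\Supp(\mu)\subset\Supp(m)$, and $\mu(W)>0$, $m(W)<\infty$ for some open interval $W$.
\end{itemize}
Then
\begin{enumerate}[(a)]
\item $h_\mu\le t\chi_\mu+\int\phi\,d\mu$;
\item if $P(-\psi,f)>0$, no such measure $\mu$ is an equilibrium state.
\end{enumerate}
Moreover, these five statements are equivalent:
\begin{enumerate}[(i)]
\item $\mu\ll m$;
\item $\HD(\mu)=t+\int\phi\,d\mu/\chi_\mu$;
\item $h_\mu=t\chi_\mu+\int\phi\,d\mu$;
\item $\mu\ge c\,m$ on $J$, for some $c>0$ and some open interval $J$ with $m(J)>0$;
\item $\mu$ is generated by an expanding induced Markov map for $(f,m)$ with integrable return time.
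\end{enumerate}
When they hold, $P(-\psi,f)\ge0$, and equality occurs precisely when $\mu$ is an equilibrium state.
\end{thm}

The induced map is constructed in Proposition~\ref{prop:induce}. Part (a) is Lemma~\ref{lem:ineq}, the case of equality is Lemma~\ref{lem:eq}, and the dimension is computed in Lemma~\ref{lem:dim}.

Condition (iv) is the lower bound on the density in \cite{D:Pesin}, phrased so as not to presuppose (i). In \cite{D:Pesin} the measure $\nu$ of Definition~\ref{dfn:G} is unique. We prove this for the map $G$ which we construct, and we do not need it to deduce (i) from (v).

Part (b) is deduced from (a) in \cite{D:Pesin}, so it concerns measures satisfying the standing hypotheses, and we have made this explicit. The restriction is necessary. Let $f$ be the doubling map on $(0,1)$ and the tripling map on $(1,2)$, let $m$ be Lebesgue measure on $(0,1)$, and let $\phi=\log2$, $t=0$. The pressure is $\log(3/2)>0$ and is attained by Lebesgue measure on $(1,2)$.

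\section{Proof}

Besides the theorems of Poincar\'e and Birkhoff, martingale convergence and the mass distribution principle, we use the following standard facts about an ergodic probability-preserving system $(S,\sigma)$; see \cite{Pet, PU}.
\begin{itemize}
\item (Shannon--McMillan--Breiman, Kolmogorov--Sinai.) Let $\cQ$ be a countable partition of finite entropy and $\cQ_n=\bigvee_{i<n}S^{-i}\cQ$. Then $H(\cQ_n)/n$ converges to its infimum, and $-\frac1n\log\sigma(\cQ_n(x))$ converges almost everywhere to the same number. If $\cQ$ generates, this number is $h_\sigma$.
\item (Rohlin.) The natural extension is ergodic and has entropy $h_\sigma$.
\item (Kac, Abramov.) Let $S$ be invertible, $\sigma(A)>0$ and $T=1/\sigma(A)$. The first return map to $A$, with return time $\tau_A$, preserves $\sigma_A:=T\sigma|_A$, is ergodic and has entropy $Th_\sigma$. Also $\sum_{j\ge0}S^j_*(\sigma_A|_{\{\tau_A>j\}})=T\sigma$.
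\end{itemize}

Assume the hypotheses of Theorem~\ref{thm:main} and set
$$
h:=h_\mu,\quad \chi:=\chi_\mu,\quad \lambda:=\int\psi\,d\mu=t\chi+\int\phi\,d\mu,\quad \delta:=\chi/3,\quad \eta:=\epsilon\delta/2 .
$$
An \emph{$n$-cylinder} is a non-empty set $I_{j_0}\cap f^{-1}I_{j_1}\cap\dots\cap f^{-(n-1)}I_{j_{n-1}}$. It is an open interval on which $f^n$ is a diffeomorphism. If two cylinders meet, the one with larger $n$ lies inside the other. Let $Z_n(x)$ be the $n$-cylinder containing $x$. For $B$ in an $n$-cylinder, iterating the conformality relation gives
\begin{equation}\label{eqn:conf}
m(f^n(B))=\int_B\exp\Big(\sum_{j<n}\psi\circ f^j\Big)\,dm .
\end{equation}
The integrand is positive and continuous. Hence preimages of $m$-null sets are $m$-null, and a point whose orbit enters $W$ has a neighbourhood of finite $m$-measure. By ergodicity, $\mu$-almost every point has such a neighbourhood.

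Call $\mu$ \emph{periodic} if it is carried by a periodic orbit. By ergodicity, this is the case as soon as the set of periodic points has positive measure.

\begin{lem}\label{lem:shrink}
If $\mu$ is not periodic, then $|Z_n(x)|\to0$ for $\mu$-almost every $x$. In particular, $\{I_1,\dots,I_p\}$ generates.
\end{lem}
\begin{proof}
The intervals $\bigcap_nZ_n(x)$ are equal or disjoint, so only countably many are non-degenerate. Suppose one of them, $J$, has positive measure. Then $f^q(J)$ meets $J$ for some $q\ge1$. All points of $f^q(J)$ have the same itinerary, so $f^q(J)\subset J$. The map $f^{2q}:J\to J$ is increasing, so its orbits are monotone and its recurrent points are fixed. Almost every point of $J$ is recurrent, so $\mu$ is periodic.
\end{proof}

Given a finite or infinite word $w=a_1a_2\dots$ in the letters $1,\dots,p$, write
$$
g_n:=f_{a_n}^{-1}\circ\dots\circ f_{a_1}^{-1},
$$
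and let $D_n$ be the domain of $g_n$. These open intervals decrease with $n$. We say that $w$ is \emph{$K$-regular on an interval $J$} if, for each $n\ge1$ up to the length of $w$, we have $J\subset D_n$ and
\begin{equation}\label{eqn:reg}
|Dg_n|\le e^{-\delta n},\qquad |\ell\circ g_n|\le K+\eta n\qquad\text{on }J .
\end{equation}

\begin{lem}\label{lem:dist}
For each $K$ there is a constant $\Gamma$ such that, if $w$ is $K$-regular on $J$ and $z,z'\in J$, then
$$
\sum_{n\ge1}|\ell(g_nz)-\ell(g_nz')|\le\Gamma|z-z'|^\epsilon .
$$
\end{lem}
\begin{proof}
For $x,x'$ in the same $I_j$,
\begin{equation}\label{eqn:hol}
|\ell(x)-\ell(x')|\le 2Ce^{\max(|\ell(x)|,|\ell(x')|)}\,|x-x'|^\epsilon .
\end{equation}
Indeed, if $\ell(x)$ and $\ell(x')$ are both $\le0$ or both $\ge0$, apply $|\log u-\log v|\le|u-v|/\min(u,v)$ to $|Df|$ or to $1/|Df|$, respectively; this gives \eqref{eqn:hol} without the factor $2$. Otherwise, split the interval between $x$ and $x'$ at a zero of $\ell$. By \eqref{eqn:reg} and \eqref{eqn:hol}, the $n$th term of the sum is at most
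$$
2Ce^{K+\eta n}\big(e^{-\delta n}|z-z'|\big)^\epsilon=2Ce^{K}e^{-\eta n}|z-z'|^\epsilon .\qedhere
$$
\end{proof}

Let $(Y,F,\omu)$ be the natural extension of $(f,\mu)$. Thus $Y$ consists of the sequences $y=(y_0,y_1,\dots)$ with $f(y_{n+1})=y_n$ for which the forward orbit of $y_0$ is defined, $F(y)=(f(y_0),y_0,y_1,\dots)$, and each coordinate has law $\mu$. The \emph{past} of $y$ is the word $a_1a_2\dots$ with $y_n\in I_{a_n}$. For this word, $g_n(y_0)=y_n$ and $g_n(D_n)=Z_n(y_n)$.

\begin{lem}\label{lem:pull}
For every $y$ in some set of positive $\omu$-measure, there are an integer $K$ and an open interval containing $y_0$ on which the past of $y$ is $K$-regular.
\end{lem}
\begin{proof}
Let $s_n(y):=\sum_{i=1}^n(\ell(y_i)-2\delta)$ for $n\ge0$. Almost everywhere $s_n/n\to\delta$, by Birkhoff's theorem for $F^{-1}$. So $s_n(y)$ is minimal at some $n=k$, and then $s_n(F^{-k}y)=s_{n+k}(y)-s_k(y)\ge0$ for all $n$. Therefore the set where all $s_n\ge0$ has positive measure. The convergence of $s_n/n$ also gives $\ell(y_n)/n\to0$. For almost every $y$ in this set, there is thus an integer $K$ with
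\begin{equation}\label{eqn:centre}
|Dg_n(y_0)|\le e^{-2\delta n},\qquad|\ell(y_n)|\le K-\delta+\eta n\qquad(n\ge1).
\end{equation}
Take $r>0$ with $\Gamma r^\epsilon<\delta$, and let $B:=(y_0-r,y_0+r)$.

We claim that $a_1\dots a_n$ is $K$-regular on $B\cap D_n$ for every $n$. The function $\Delta(z):=\sum_{i=1}^n|\ell(g_iz)-\ell(y_i)|$ is continuous on $D_n$ and vanishes at $y_0$. By \eqref{eqn:centre}, $a_1\dots a_n$ is $K$-regular on any interval where $\Delta\le\delta$. If $\Delta$ took the value $\delta$ in $B\cap D_n$, let $z$ be a point nearest to $y_0$ where it does. Then $\Delta\le\delta$ between $y_0$ and $z$, and Lemma~\ref{lem:dist} gives $\Delta(z)\le\Gamma r^\epsilon<\delta$, which is absurd. The claim follows.

It remains to see that $\bigcap_nD_n$ is a neighbourhood of $y_0$. With $D_0=\R$ and $g_0=\mathrm{id}$, we have
\begin{equation}\label{eqn:cut}
D_{n+1}=\{z\in D_n: g_n(z)\in f(I_{a_{n+1}})\}.
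\end{equation}

Suppose first that $f$ is a piecewise monotone cusp map. If $B\subset D_n$ but $B\not\subset D_{n+1}$, then $B$ contains an endpoint $b$ of $D_{n+1}$, and $g_n(b)$ is an endpoint of $f(I_{a_{n+1}})$. As $z\to b$ in $D_{n+1}$, the point $g_{n+1}(z)$ tends to an end of $I_{a_{n+1}}$, so $|\ell(g_{n+1}z)|\to\infty$. This contradicts the claim. Hence $B\subset D_n$ for all $n$.

Suppose instead that $h>0$. By \eqref{eqn:cut}, $D_{n+1}=D_n$ unless $Z_n(y_n)$ contains an endpoint of some $f(I_j)$. At most $2p$ of the $n$-cylinders contain such a point, and $y_n$ has law $\mu$. Therefore
$$
\omu\big\{y: D_{n+1}\ne D_n\text{ and }\mu(Z_n(y_n))\le e^{-nh/2}\big\}\le 2p\,e^{-nh/2},
$$
and almost every $y$ lies in only finitely many of these sets. Now $\mu(Z_n(y_n))$ is the $\omu$-measure of the set of points whose past begins with $a_1\dots a_n$. Apply the Shannon--McMillan--Breiman theorem to $F^{-1}$ and the partition by the letter $a_1$. Its $n$th refinement has the same entropy as the partition into $n$-cylinders, so Lemma~\ref{lem:shrink} gives $-\frac1n\log\mu(Z_n(y_n))\to h$ almost everywhere. Hence $D_n$ is eventually constant for almost every $y$.
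\end{proof}

Given an expanding induced map $G$, let $\cU_k$ be the collection of domains of the branches of $G^k$. Each $V\in\cU_k$ has length at most $2^{-k}|U|$. If $G^k=f^n$ on $V$ and $u$ is a function, put $\Sigma_ku:=\sum_{j<n}u\circ f^j$ on $V$. For example, $\Sigma_k\ell=\log|DG^k|$.

\begin{prop}\label{prop:induce}
There are an expanding induced map $G$ with $0<m(U)<\infty$, an ergodic $G$-invariant probability measure $\nu$, and constants $L,T<\infty$ such that
\begin{enumerate}[(1)]
\item $\Sigma_k\ell$ and $\Sigma_k\psi$ oscillate by at most $L$ on each $V\in\cU_k$, for every $k$;
\item $\sum_i\sum_{j<n_i}f^j_*(\nu|_{U_i})=T\mu$ and $h_\nu(G)=Th$.
\end{enumerate}
\end{prop}
\begin{proof}
Note that (2) gives $\mu(U)>0$, so $m(U)>0$ will follow from $\Supp(\mu)\subset\Supp(m)$.

Suppose $\mu$ is periodic. Take a point $x$ of the orbit and a multiple $T$ of the period with $|Df^T(x)|=e^{T\chi}>2$. Let $g$ be the local inverse of $f^T$ fixing $x$, and let $U$ be an interval centred at $x$, so small that $m(U)<\infty$ and $|Dg|<1/2$ on $\overline U$. Let $G=f^T$ on the single interval $g(U)$, and let $\nu$ be the unit mass at $x$. Then (1) holds because $|g^k(U)|\le2^{-k}|U|$ and, by \eqref{eqn:hol}, $\ell$ and $\psi$ are H\"older near the orbit. The other assertions are immediate.

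Now suppose $\mu$ is not periodic, and fix $q$ with $e^{\delta q}>2$. By Lemma~\ref{lem:shrink}, almost every point lies in arbitrarily short cylinders $U$ such that $m(U)<\infty$ and $f^n(U)\cap U=\emptyset$ for $1\le n\le q$. There are only countably many cylinders. So by Lemma~\ref{lem:pull} we can fix one such $U$, say an $N$-cylinder, and an integer $K$ for which
$$
A:=\{y\in Y: y_0\in U\text{ and the past of $y$ is $K$-regular on }U\}
$$
has positive measure. From now on, \emph{regular} means $K$-regular on $U$.

If $w$ is regular of length $n\ge1$, then $U_w:=g_n(U)$ is an $(N+n)$-cylinder, which $f^n$ maps diffeomorphically onto $U$. Call $w$ \emph{returning} if $U_w$ meets $U$; in that case $U_w\subset U$. The key observation is:
\begin{equation}\label{eqn:concat}
\text{if $w$ is returning and $w'$ is regular, then $ww'$ is regular.}
\end{equation}
Indeed, if $g_i'$ are the maps of $w'$, the $(n+i)$th map of $ww'$ is $g_i'\circ g_n$. It is defined on $U$, where $|D(g_i'\circ g_n)|\le e^{-\delta(n+i)}$ and $|\ell\circ g_i'\circ g_n|\le K+\eta i$.

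For $x\in U$, let $\tau(x)$ be the least length of a returning word $w$ with $x\in U_w$, if there is one. Since cylinders are nested or disjoint, $\{\tau=n\}$ is a disjoint union of intervals $U_w$ with $w$ of length $n$. These intervals, for all $n$, are the $U_i$, and $G:=f^\tau$. We have $\tau>q$, so \eqref{eqn:reg} gives $|DG|>2$ and the second requirement of Definition~\ref{dfn:G}. By \eqref{eqn:concat}, every inverse branch of $G^k$ is the last map $g_n$ of a regular word. Lemma~\ref{lem:dist} therefore bounds the oscillation of $\Sigma_k\ell$. That of $\Sigma_k\phi$ is bounded too, since $\phi$ is H\"older and $|g_i(U)|\le e^{-\delta i}|U|$. This proves (1), and $G$ is an expanding induced map.

Let $y\in A$ and $n\ge1$. The past of $F^ny$ is a word $w$ of length $n$ followed by the past of $y$. If $F^ny\in A$, then $w$ is regular and $y_0\in U_w$, so $w$ is returning. Conversely, suppose $y_0\in U_{w'}$ for a returning word $w'$ of length $n$. Then $w'=w$ and $f^n(y_0)\in U$, so $F^ny\in A$ by \eqref{eqn:concat}. Thus the first return time of $y$ to $A$ is $\tau(y_0)$, and $y\mapsto y_0$ semi-conjugates the first return map $F_A$ to $G$.

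Let $T:=1/\omu(A)$ and let $\nu$ be the projection of $T\omu|_A$. It is invariant and ergodic, and Kac's formula projects to the first identity in (2). A point $y\in A$ is determined by the projections of the points $F_A^{-k}y$, $k\ge0$, since these form a subsequence of $(y_n)$. So $F_A$ is the natural extension of $(G,\nu)$, and Abramov's formula gives $h_\nu(G)=Th$.
\end{proof}

Fix these objects, and rescale $m$ so that $m(U)=1$. By (2), we have $\nu\le T\mu$ and $\sum_in_i\nu(U_i)=T$. Also, for $u\in L^1(\mu)$, the function $\Sigma_ku$ is $\nu$-integrable and
\begin{equation}\label{eqn:int}
\int\Sigma_ku\,d\nu=k\int\Sigma_1u\,d\nu=kT\int u\,d\mu .
\end{equation}
By (1) and \eqref{eqn:conf}, for $x\in V\in\cU_k$ and $B\subset U$,
\begin{gather}
|\log m(V)+\Sigma_k\psi(x)|\le L,\label{eqn:gibbs}\\
e^{-L}m(B)\le\frac{m(V\cap G^{-k}B)}{m(V)}\le e^Lm(B).\label{eqn:renyi}
\end{gather}
Define $\rho_k:=\nu(V)/m(V)$ on each $V\in\cU_k$, and $\rho_k:=0$ on the rest of $U$. The \emph{relative entropy} is
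$$
R_k:=\int_U\rho_k\log\rho_k\,dm=\sum_{V\in\cU_k}\nu(V)\log\frac{\nu(V)}{m(V)} .
$$

\begin{lem}\label{lem:ineq}
The partition $\cU_1$ is a generator of finite entropy for $(G,\nu)$, and $h\le\lambda$. Equality holds if and only if the sequence $R_k$ is bounded above.
\end{lem}
\begin{proof}
Put $M_k:=-\sum_{\cU_k}\nu(V)\log m(V)$ and $H_k:=-\sum_{\cU_k}\nu(V)\log\nu(V)$. By \eqref{eqn:int} and \eqref{eqn:gibbs}, $|M_k-kT\lambda|\le L$. Applying $\log s\le s-1$ to $s=m(V)/\nu(V)$ and summing gives $H_k\le M_k<\infty$. So $\cU_1$ has finite entropy, and it generates because the elements of $\cU_k$ shrink. Hence $\inf H_k/k=\lim H_k/k=Th$. As $R_k=M_k-H_k$, we obtain
$$
0\le R_k\le kT(\lambda-h)+L\qquad\text{and}\qquad R_k/k\to T(\lambda-h).
$$
The remaining assertions follow.
\end{proof}

\begin{lem}\label{lem:eq}
The conditions $h=\lambda$, $\nu\ll m$, and
\begin{equation}\label{eqn:dens}
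e^{-L}m\le\nu\le e^Lm\quad\text{on }U
\end{equation}
are equivalent.
\end{lem}
\begin{proof}
Let $\cF_k$ be the $\sigma$-algebra on $U$ generated by $\cU_1,\dots,\cU_k$, and let $\cF$ be generated by all the $\cF_k$. Then $\rho_k$ is the density of $\nu$ with respect to $m$ on $\cF_k$, so $(\rho_k)$ is a martingale. The set $\Lambda$ on which all iterates of $G$ are defined carries $\nu$. Since the elements of $\cU_k$ shrink, $\cF$ contains every Borel subset of $\Lambda$.

If $h=\lambda$, then $\int\rho_k\log\rho_k\,dm$ is bounded. The martingale is therefore uniformly integrable and converges in $L^1(m)$ to some $\rho$. The probability measures $\nu$ and $\rho\,m$ agree on $\cF$. So both are carried by $\Lambda$, and they are equal. Thus $\nu\ll m$.

If $\nu\ll m$, its density can be taken to vanish off $\Lambda$. It is then $\cF$-measurable, and $\rho_k$ converges to it in $L^1(m)$. For $B\subset U$, invariance gives, as $k\to\infty$,
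$$
\nu(B)=\nu(G^{-k}B)=\int_{G^{-k}B}\rho_k\,dm+o(1)=\sum_{V\in\cU_k}\nu(V)\frac{m(V\cap G^{-k}B)}{m(V)}+o(1).
$$
Now \eqref{eqn:renyi} yields \eqref{eqn:dens}.

If \eqref{eqn:dens} holds, then $\rho_k\le e^L$. So $R_k\le L$, and $h=\lambda$ by Lemma~\ref{lem:ineq}.
\end{proof}

\begin{lem}\label{lem:dim}
$\HD(\mu)=h/\chi$.
\end{lem}
\begin{proof}
If $\mu(X)=1$ then $\nu(X)=1$. If $\nu(X)=1$, then $\bigcup_{j\ge0}f^j(X)$ has full $\mu$-measure by (2), and it has the same dimension as $X$ because $f$ is locally Lipschitz. So $\HD(\mu)=\HD(\nu)$.

Let $V_k(x)$ be the element of $\cU_k$ containing $x$. For $\nu$-almost every $x$,
$$
-\tfrac1k\log\nu(V_k(x))\to Th,\qquad-\tfrac1k\log|V_k(x)|\to T\chi .
$$
The first limit is the Shannon--McMillan--Breiman theorem. The second follows from (1), \eqref{eqn:int} and Birkhoff's theorem. Fix $\gamma\in(0,T\chi)$, and let $X_n$ be the set where both quantities are within $\gamma$ of their limits for all $k\ge n$. Then $\nu(\bigcup_nX_n)=1$.

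For $k\ge n$, at most $e^{k(Th+\gamma)}$ elements of $\cU_k$ meet $X_n$. They cover $X_n$, and each has length at most $e^{-k(T\chi-\gamma)}$. So $\bigcup_n X_n$ has dimension at most $(Th+\gamma)/(T\chi-\gamma)$.

These elements are also disjoint intervals of length at least $e^{-k(T\chi+\gamma)}$. An interval $J$ with $|J|\le e^{-k(T\chi+\gamma)}$ meets at most three of them, so $\nu(J\cap X_n)\le3e^{-k(Th-\gamma)}$. Taking $k$ maximal gives $\nu(J\cap X_n)\le\mathrm{const}\cdot|J|^s$ for all short $J$, where $s=(Th-\gamma)/(T\chi+\gamma)$. By the mass distribution principle, every set of positive $\nu$-measure has dimension at least $s$. Let $\gamma\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) is the inequality $h\le\lambda$ of Lemma~\ref{lem:ineq}. The free energy $h-\lambda$ of $\mu$ is thus at most $0$, and it equals $0$ under (iii). This gives (b) and the final assertion. By Lemma~\ref{lem:dim}, (ii) and (iii) are equivalent.

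If (i) holds, then $\nu\le T\mu\ll m$, and Lemma~\ref{lem:eq} gives (iii).

If (iii) holds, then so does \eqref{eqn:dens}. Hence $\mu\ge\nu/T\ge e^{-L}m/T$ on $U$, which is (iv). Also $m(U\setminus\bigcup_iU_i)=0$ and $\sum_in_im(U_i)\le e^LT$, so (2) gives (v). Any $G$-invariant probability measure absolutely continuous with respect to $m$ is absolutely continuous with respect to the ergodic measure $\nu$, and so equals $\nu$.

Since preimages of $m$-null sets are $m$-null, (v) implies (i).

Finally, assume (iv), and suppose $m(E)=0<\mu(E)$. The set $E':=\bigcup_{n\ge0}f^{-n}E$ is $m$-null and, by ergodicity, has full $\mu$-measure. Then
$$
0=\mu(J\setminus E')\ge c\,m(J\setminus E')=c\,m(J)>0,
$$
a contradiction. So (iv) implies (i).
\end{proof}

\end{document}
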